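\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\e}{\mathbf e}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
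\DeclareMathOperator{\real}{Re}

\begin{document}

\title{Calibrated cones and stable solutions of the isoperimetric problem\\ in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The volume enclosed by a closed $m$-dimensional submanifold of $\R^n$ can be defined as the integral of a constant $(m+1)$-form $\alpha$ over a chain that it bounds, or as the least volume of such a chain. Morgan and Salavessa conjectured that, with either definition, round spheres are the only smooth stable solutions of the isoperimetric problem. This would extend the theorem of Barbosa and do Carmo to all codimensions.

We prove that a stable solution for $\alpha$ is the link of a minimal cone whose tangent planes are critical for $\alpha$. It is a round sphere if $n\leq5$, and it is a round sphere in all dimensions if it is a local minimizer. For every $n\geq6$ we disprove the conjecture for both definitions of volume. The counterexamples are links of calibrated cones, and in $\R^6$ they have infinitely many diffeomorphism types.
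\end{abstract}

\tableofcontents

\section{Introduction}

Barbosa and do Carmo~\cite{BdC} proved that a closed immersed hypersurface of Euclidean space is a round sphere if it is a stable critical point of area for fixed enclosed volume. For a closed submanifold $L^m$ of $\R^n$ of higher codimension, one must first say what the enclosed volume is. Almgren~\cite{Al} uses the \emph{filling volume}, which is the least volume of a chain with boundary $L$. He proves that the absolute minimizers of area are round spheres. Salavessa~\cite{Sa} uses the \emph{$\alpha$-volume}, which is the integral over such a chain of a fixed closed $(m+1)$-form $\alpha$, such as a calibration. She studies the stability of submanifolds with parallel mean curvature.

Morgan and Salavessa~\cite{MS} compare these problems. They conjecture that round spheres are the only smooth stable submanifolds of $\R^n$, both for the filling volume and for the $\alpha$-volume with $\alpha$ constant. They prove this for curves and the $\alpha$-volume. We know of no later progress on the general conjecture.

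In this paper we settle it. Stability means, as usual, that the second variation is nonnegative. We prove in Theorem~\ref{thm:links} that $L$ is stable for the $\alpha$-volume if and only if, after normalization, it is a minimal submanifold of the unit sphere, the tangent planes of the cone over it are critical for $\alpha$, and
\begin{equation}\label{eq:intro}
\lambda_1(L)\geq m\qquad\text{and}\qquad \cJ\geq m\cD.
\end{equation}
Here $\cJ$ is the Jacobi operator of the cone restricted to $L$, and $\cD$ is a first order operator determined by $\alpha$. The consequences are as follows.
\begin{itemize}
\item For all $m$, $n$, and $\alpha$, a \emph{local minimizer} of area for fixed nonzero $\alpha$-volume is a round sphere (Theorem~\ref{thm:localmin}).
\item The conjecture for the $\alpha$-volume is true if $n\leq5$ (Corollary~\ref{cor:five}).
\item Both parts of the conjecture are false for every $n\geq6$. A flat torus and a copy of $\R P^3$ in $\R^6$ are stable for the filling volume, and hence for every constant calibration of their cones (Examples~\ref{ex:torus} and~\ref{ex:quadric}).
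\item For the K\"ahler calibration $\frac12\omega^2$ on $\C^3$ there are stable $3$-manifolds of infinitely many diffeomorphism types, with arbitrarily large isoperimetric ratio (Theorem~\ref{thm:fermat}).
\end{itemize}
The counterexamples are degenerate critical points, and we show that they are not local minimizers. If the word ``stable'' in the conjecture is read as ``locally minimizing'', then we prove the conjecture for the $\alpha$-volume, but we do not decide it for the filling volume.

Our treatment of cones uses classical identities that are special cases of a theorem of Karigiannis and Mart\'in-Merch\'an~\cite{KM}. They split the ambient connection along a calibrated submanifold as $\widehat\nabla+B$, where $\widehat\nabla$ preserves the tangent and normal bundles and $B$ exchanges them. They also split $\alpha$ according to its number of normal indices. When only even numbers occur, $\widehat\nabla$ and $B$ each preserve the structure. In our problem, stability forces the component of $\alpha$ with one normal index to vanish, and the component with two normal indices defines $\cD$. For complex and special Lagrangian cones, the separate invariance under $\widehat\nabla$ and $B$ then expresses $\cJ$ as a quadratic polynomial in $\cD$ plus a square. This reduces~\eqref{eq:intro} to a condition on the scalar Laplacian.

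That expression for $\cJ$ is a version, for links, of the second variation formulas of Simons~\cite{Si} and McLean~\cite{Mc}. The device of summing a second variation over a family of ambient vector fields is due to Simons and to Lawson--Simons~\cite{LS}. The family that works here consists of the fields $\langle a,x\rangle x$.

\textbf{Notation and conventions.} Throughout, $x\colon L\to\R^n$ is a smooth immersion of a closed connected oriented $m$-manifold, and $k=m+1$. The letter $\alpha$ denotes a constant $k$-form on $\R^n$. We write $\e=(e_1,\dots,e_m)$ for a local oriented orthonormal frame of $TL$, and $\e_i(w)$ for the same list with $e_i$ replaced by $w$. A subscript $i$ on a function or on an $\R^n$-valued map denotes its derivative along $e_i$. Integrals are over $L$ unless indicated otherwise, and $\av$ denotes the average over $L$. Double brackets $\langle\!\langle\cdot,\cdot\rangle\!\rangle$ and $\|\cdot\|$ denote the $L^2$ inner product and norm. We put $\Delta=\dv\nabla$, and $\lambda_1$ is the first positive eigenvalue of $-\Delta$.

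\section{The isoperimetric problem in higher codimension}

We begin with the two notions of volume and their variation formulas. We then classify the submanifolds that are stable for the $\alpha$-volume, and determine which of them are local minimizers.

\subsection{Enclosed volume and stability}

Let $\cA(L)$ be the area of $L$. Its filling volume $\cF(L)$ is the least mass of an integral $k$-current with boundary $L$. Its $\alpha$-volume is
$$\cV(L)=\frac1k\int\alpha(x,\e),$$
which by Stokes' theorem is the integral of $\alpha$ over any such current. We always assume that the volume under discussion is positive. The isoperimetric ratios
$$\cI_\alpha=\frac{\cA^k}{\cV^m},\qquad \cI=\frac{\cA^k}{\cF^m}$$
are invariant under translations and dilations.

\begin{defn}
We say that $L$ is \emph{$\alpha$-stable} if $\cI_\alpha(L_t)\geq\cI_\alpha(L)-o(t^2)$ as $t\to0$, for every smooth variation $L_t$ of $L$. We say that $L$ is \emph{filling-stable} if the same holds for $\cI$. We say that $L$ is a \emph{local minimizer} of one of these ratios if it minimizes that ratio among all $C^\infty$-close immersions.
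\end{defn}

In both cases, stability implies that $\cA(L_t)\geq\cA(L)-o(t^2)$ for every volume-preserving variation. For the $\alpha$-volume the converse also holds, since any variation can be smoothly rescaled to preserve $\cV$.

\begin{rmk}\label{rmk:compare}
Suppose that $\alpha$ is a calibration and that $L$ bounds a current calibrated by $\alpha$. Then $\cV\leq\cF$ for all submanifolds, with equality at $L$. So if $L$ is filling-stable then it is $\alpha$-stable, and if it is a local minimizer of $\cI$ then it is a local minimizer of $\cI_\alpha$.
\end{rmk}

Let $Y\colon L\to\R^n$ be any smooth map, and put $Y_{ij}=\langle Y_i,e_j\rangle$. The first two derivatives of $\cA$ and $\cV$ along $x+tY$ at $t=0$ are
\begin{align}
\cA'(Y)&=\int\sum_iY_{ii}, &\cA''(Y,Y)&=\int\sum_i|Y_i^\perp|^2+\Big(\sum_iY_{ii}\Big)^2-\sum_{i,j}Y_{ij}Y_{ji},\label{eq:A}\\
\cV'(Y)&=\int\alpha(Y,\e), &\cV''(Y,Z)&=\int\sum_i\alpha(Y,\e_i(Z_i)).\label{eq:V}
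\end{align}
The bilinear form $\cV''$ is symmetric, because it is a Hessian.

\begin{lem}\label{lem:Q}
Let $c=m\cA/(k\cV)$ and $Q=\cA''-c\cV''$. Then $L$ is $\alpha$-stable if and only if $\cA'=c\cV'$, and $Q(Y,Y)\geq0$ whenever $\cA'(Y)=0$.
\end{lem}
\begin{proof}
The first condition says that $L$ is critical for $\log\cI_\alpha$. At a critical point, the second derivative along a variation depends only on its velocity $Y$. By scale invariance we may add a multiple of $x$ to $Y$. Since $\cA'(x)=m\cA\neq0$, we can arrange that $\cA'(Y)=\cV'(Y)=0$. The second derivative of $\log\cI_\alpha$ is then $(k/\cA)\,Q(Y,Y)$.
\end{proof}

We call $Y$ \emph{admissible} if $\cA'(Y)=0$. In terms of the mean curvature vector $\Delta x$, the equation $\cA'=c\cV'$ reads
\begin{equation}\label{eq:EL}
\langle\Delta x,\cdot\,\rangle=-c\,\alpha(\,\cdot\,,\e).
\end{equation}
When it holds, tangent vector fields lie in the kernel of $Q$, because $\cA-c\cV$ is invariant under reparametrization.

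\subsection{The second variation on a link}

Suppose that $L$ lies in the unit sphere, and let $C$ be the cone over $L$. Along $L$ we have
$$\R^n=W\oplus N,\qquad W=\R x\oplus TL,$$
where $W$ and $N$ are the tangent and normal bundles of $C$. We orient $W$ by $(x,\e)$. Let $D$ be the normal connection of $C$, let $A$ be its second fundamental form, and let $A^s$ be the shape operator of $s\in\Gamma(N)$. Note that $A(x,\cdot)=0$ and that $s_i=D_is-A^se_i$. As in~\cite{KM}, we write $\alpha^{k-q,q}$ for the component of $\alpha$ in $\Lambda^{k-q}W^*\otimes\Lambda^qN^*$.

\begin{defn}
We say that $L$ is an \emph{$\alpha$-link} if it is a minimal submanifold of the unit sphere and
$$\alpha^{k,0}=\vol_W,\qquad\alpha^{k-1,1}=0\qquad\text{along $L$.}$$
\end{defn}

The second equation says that each plane $W$ is a critical point of $\alpha$ on the Grassmannian. See Robles~\cite{Ro} for submanifolds with this property. If $\alpha$ is a calibration and $C$ is calibrated, then $L$ is an $\alpha$-link.

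Define operators $\cJ$ and $\cD$ on $\Gamma(N)$, the first one symmetric, by
\begin{equation}\label{eq:JD}
\langle\!\langle\cJ s,s\rangle\!\rangle=\int|Ds|^2-|A^s|^2,\qquad
\langle\cD s,s'\rangle=\sum_i\alpha(s',\e_i(D_is)).
\end{equation}
Thus $\cD$ is built from the connection $D$ and the component $\alpha^{k-2,2}$. We also put
$$b(s)=\sum_i\alpha(x,\e_i(s))\,e_i.$$

\begin{prop}\label{prop:split}
Suppose that $L$ is a minimal submanifold of the unit sphere and that $\alpha(\,\cdot\,,\e)=\langle x,\cdot\,\rangle$. Then~\eqref{eq:EL} holds with $c=m$, and $\cD$ is symmetric. For $Y=fx+s$ with $s\in\Gamma(N)$, we have $\cA'(Y)=m\int f$ and
\begin{equation}\label{eq:split}
Q(Y,Y)=\int\big(|\nabla f|^2-mf^2\big)+2m\int\langle b(s),\nabla f\rangle+\langle\!\langle(\cJ-m\cD)s,s\rangle\!\rangle.
\end{equation}
Moreover, $L$ is an $\alpha$-link if and only if $b=0$.
\end{prop}
\begin{proof}
We have $\Delta x=-mx$ and $\cV=\cA/k$, which gives~\eqref{eq:EL} with $c=m$. Since $Y_i=f_ix+fe_i+D_is-A^se_i$ and $A^s$ is trace-free, equation~\eqref{eq:A} gives $\cA'(Y)=m\int f$ and
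\begin{equation}\label{eq:Alink}
\cA''(Y,Y)=\int\big(|\nabla f|^2+m(m-1)f^2\big)+\langle\!\langle\cJ s,s\rangle\!\rangle.
\end{equation}
Using $\alpha(x,\e)=1$ and $\alpha(s,\e)=0$ in~\eqref{eq:V}, we find
$$\cV''(fx,fx)=m\int f^2,\qquad\cV''(s,fx)=-\int\langle b(s),\nabla f\rangle,\qquad\cV''(s',s)=\langle\!\langle\cD s,s'\rangle\!\rangle.$$
This proves~\eqref{eq:split} and the symmetry of $\cD$. Finally, the components of $\alpha^{k-1,1}$ are $\alpha(s,\e)$ and those of $b(s)$.
\end{proof}

\subsection{The main theorem: stable submanifolds are links}

\begin{thm}\label{thm:links}
The submanifold $L$ is $\alpha$-stable if and only if, after a translation, a dilation, and the multiplication of $\alpha$ by a positive constant, $L$ is an $\alpha$-link satisfying
$$\lambda_1(L)\geq m\qquad\text{and}\qquad\cJ\geq m\cD.$$
\end{thm}
\begin{proof}
The conditions are sufficient by Lemma~\ref{lem:Q} and Proposition~\ref{prop:split}. Suppose conversely that $L$ is $\alpha$-stable.

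Let $\Pi_T$ be the orthogonal projection onto $TL$, and write $x^T=\Pi_Tx$. The matrix $\int(\Pi_T+m)$ is positive definite. So we can choose the origin of $\R^n$ in such a way that
\begin{equation}\label{eq:centre}
\int(x^T+mx)=0.
\end{equation}
For $a\in\R^n$, put $u=\langle a,x\rangle$ and $Z^a=ux$. Then
$$Z^a_i=\langle a,e_i\rangle x+ue_i,\qquad Z^a_{ij}=\langle a,e_i\rangle\langle x,e_j\rangle+u\,\delta_{ij}.$$
Hence $\sum_iZ^a_{ii}=\langle a,x^T+mx\rangle$, and $Z^a$ is admissible by~\eqref{eq:centre}.

Let $a$ run over an orthonormal basis of $\R^n$. The three terms in the integrand of $\cA''(Z^a,Z^a)$ have sums
$$m|x^\perp|^2,\qquad(2m+1)|x^T|^2+m^2|x|^2,\qquad3|x^T|^2+m|x|^2,$$
the last of which enters with a minus sign. Therefore
$$\sum_a\cA''(Z^a,Z^a)=\int m^2|x|^2+(m-2)|x^T|^2.$$
Since $\alpha$ is alternating, $\alpha(Z^a,\e_i(Z^a_i))=u^2\alpha(x,\e)$ for each $i$. Applying $\cA'=c\cV'$ to the field $|x|^2x$, we get
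$$c\sum_a\cV''(Z^a,Z^a)=mc\,\cV'(|x|^2x)=m\,\cA'(|x|^2x)=m\int m|x|^2+2|x^T|^2.$$
Subtracting, we obtain the identity
\begin{equation}\label{eq:trace}
\sum_aQ(Z^a,Z^a)=-(m+2)\int|x^T|^2.
\end{equation}
Stability now implies that $x^T=0$ and that $Q(Z^a,Z^a)=0$ for each basis vector $a$. Because $Q$ is nonnegative on admissible fields, it follows that
\begin{equation}\label{eq:null}
Q(Z^a,Y)=0\qquad\text{for all $a\in\R^n$ and all admissible $Y$.}
\end{equation}

As $x^T=0$, we may dilate so that $|x|=1$. Then $\langle\Delta x,x\rangle=-m$, and~\eqref{eq:EL} gives $c\,\alpha(x,\e)=m$. From~\eqref{eq:A} and~\eqref{eq:V} we get
$$\cA'(fx)=m\int f,\qquad Q(fx,fx)=\int|\nabla f|^2-mf^2.$$
Taking $Y=fx$ in~\eqref{eq:null} shows that $\Delta u+mu$ is constant. The constant is zero by~\eqref{eq:centre}. Thus $\Delta x=-mx$, so $L$ is minimal in the sphere.

After multiplying $\alpha$ by $c/m$, equation~\eqref{eq:EL} becomes $\alpha(\,\cdot\,,\e)=\langle x,\cdot\,\rangle$, and Proposition~\ref{prop:split} applies. Taking $Y=s$ in~\eqref{eq:null} gives $\int\langle b(s),a\rangle=0$ for all $a\in\R^n$ and $s\in\Gamma(N)$. Since $b$ is a bundle map, it vanishes. Hence $L$ is an $\alpha$-link, and the two inequalities follow from~\eqref{eq:split}.
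\end{proof}

The next observation will be used twice. If a stable $\alpha$-link lies in a $k$-plane through the origin, then it covers the unit sphere of that plane. The covering is trivial, by simple connectivity if $m\geq2$, and because $\lambda_1\geq1$ if $m=1$. So $L$ is a round sphere.

\begin{cor}\label{cor:five}
If $n\leq5$, then every $\alpha$-stable submanifold of $\R^n$ is a round sphere.
\end{cor}
\begin{proof}
We may assume that $L$ is an $\alpha$-link. If $m=1$, then $L$ is a geodesic of the sphere and so lies in a plane. If $n\leq k+1$, then $\alpha$ is a multiple of the volume form of a $k$-plane $U$. The equation $\alpha(\,\cdot\,,\e)=\langle x,\cdot\,\rangle$ then shows that $L$ lies in $U$. This case includes the theorem of Barbosa and do Carmo, in any dimension.

It remains to treat $m=2$ and $n=5$. Since $N$ has rank two, at each point of $L$ we have $\alpha=\vol_W+w\wedge\vol_N$ for some $w\in W^*$. So the kernel of the constant $2$-form $\star\alpha$ is contained in every $W$. This kernel contains a unit vector $a$, because $n$ is odd. Differentiating the equation $a^N=0$ gives $A(a^T,\cdot)=0$, where $a^T=\Pi_Ta$. A trace-free symmetric $2\times2$ matrix with a kernel is zero, so $A=0$ wherever $a^T\neq0$. But $a^T=0$ only at the finitely many points where $x=\pm a$. Thus $A=0$, and $L$ lies in a $3$-plane.
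\end{proof}

\subsection{Local minimizers}

The fields $Z^a$ are null for $Q$ on every $\alpha$-link. For a round sphere they are infinitesimal translations. In every other case, we can lower the isoperimetric ratio at third or fourth order in one of these directions.

\begin{thm}\label{thm:localmin}
A local minimizer of $\cI_\alpha$ is a round sphere.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:links} we may assume that $L$ is a stable $\alpha$-link. Fix $a\in\R^n$, put $u=\langle a,x\rangle$, and let $L_\varepsilon$ be the immersion $e^{\varepsilon u}x$. Then
$$\frac{\cA(L_\varepsilon)}{\cA(L)}=\av\Big(e^{m\varepsilon u}\sqrt{1+\varepsilon^2|\nabla u|^2}\Big),\qquad\frac{\cV(L_\varepsilon)}{\cV(L)}=\av\big(e^{k\varepsilon u}\big).$$
Let $M_j=\av(u^j)$. From $\Delta u=-mu$ we get $M_1=0$ and $\av(u^j|\nabla u|^2)=\frac m{j+1}M_{j+2}$. Up to $O(\varepsilon^5)$, the two quotients are therefore
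\begin{gather*}
1+\tfrac{mk}2M_2\,\varepsilon^2+\tfrac{m^2(2m+3)}{12}M_3\,\varepsilon^3+\Big(\tfrac{m^3(m+2)}{24}M_4-\tfrac18\av|\nabla u|^4\Big)\varepsilon^4,\\
1+\tfrac{k^2}2M_2\,\varepsilon^2+\tfrac{k^3}6M_3\,\varepsilon^3+\tfrac{k^4}{24}M_4\,\varepsilon^4.
\end{gather*}
Taking logarithms, we find
$$\frac1k\log\frac{\cI_\alpha(L_\varepsilon)}{\cI_\alpha(L)}=-\frac{m(m+2)}{12}M_3\,\varepsilon^3+q(a)\,\varepsilon^4+O(\varepsilon^5),$$
where
$$q(a)=\frac{mk^2}8M_2^2-\frac{m(m^2+3m+1)}{24}M_4-\frac18\av|\nabla u|^4.$$
Local minimality forces $M_3=0$ and $q(a)\geq0$, for every $a$.

Now let $a$ be a standard Gaussian vector, and let $P=\av(x\otimes x)$, which has trace one. The expected values of $M_2^2$, $M_4$, and $\av|\nabla u|^4$ are $1+2|P|^2$, $3$, and $m(m+2)$, respectively. Hence
$$\mathbb E\,q=\frac m4\big(k^2|P|^2-k\big).$$
Let $\Pi=x\otimes x+\Pi_T$ be the projection onto $W$. The equation $\Delta x=-mx$ gives $\av\Pi_T=mP$, so $\av\Pi=kP$. Since $|\Pi|^2=k$, we conclude that
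$$0\leq\mathbb E\,q=-\frac m4\av\big|\Pi-\av\Pi\big|^2.$$
Thus $W$ is constant, and $L$ is a round sphere.
\end{proof}

By Remark~\ref{rmk:compare}, a local minimizer of $\cI$ is also a round sphere, provided that it bounds a current calibrated by a constant form.

\section{Links of calibrated cones}

We now look for links that satisfy~\eqref{eq:intro}. We first use the extrinsic geometry of a calibrated cone to compare $\cJ$ with $\cD$. We then give a criterion for filling-stability, and apply both results to examples. From now on $m\geq2$.

\subsection{Extrinsic geometry and the Jacobi operator}

On a submanifold $C$ of $\R^n$, the flat connection splits as $\widehat\nabla+B$, where
$$\widehat\nabla=\nabla^C\oplus D,\qquad B_u(v,s)=\big(-A^su,\,A(u,v)\big).$$
Suppose that $C$ is calibrated by a K\"ahler or a special Lagrangian calibration. Then by~\cite[Theorem 3.5]{KM}, the forms that define the structure are parallel for $\widehat\nabla$ and are annihilated by each $B_u$. We need this for the K\"ahler form $\omega=\langle J\cdot,\cdot\rangle$, where it amounts to the following classical identities.
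\begin{itemize}
\item If $C$ is complex, then $D$ commutes with $J$, and $A(u,Jv)=JA(u,v)$.
\item If $C$ is special Lagrangian, then $D(Jy)=J\nabla^Cy$, and $\langle A(u,v),Jw\rangle$ is symmetric in $u,v,w$.
\end{itemize}

If $C$ is a complex cone of complex dimension $p$, then $\alpha=\omega^p/p!$ and $m=2p-1$. We write $\xi=Jx$ and $TL=\R\xi\oplus\cH$. Given a unitary frame $v_1,\dots,v_{p-1}$ of $\cH$, we let $\dbar s$ be the list of the vectors $D_{v_a}s+JD_{Jv_a}s$.

If $C$ is a special Lagrangian cone in $\C^k$, then $\alpha=\real(dz_1\wedge\dots\wedge dz_k)$. We write sections of $N$ as $s=J(gx+\eta)$, and identify $s$ with the pair $(g,\eta)$. Here $g$ is a function and $\eta$ is a vector field on $L$, which we also regard as a $1$-form.

\begin{prop}\label{prop:weitz}
In both cases we have
\begin{equation}\label{eq:weitz}
\cJ=\cD^2+(m-1)\cD+\cP^*\cP,\qquad\text{and hence}\qquad\cJ-m\cD=\cD(\cD-1)+\cP^*\cP.
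\end{equation}
For a complex cone, $\cD=-JD_\xi$ and $\cP=\dbar$. For a special Lagrangian cone,
$$\cD(g,\eta)=(-mg-\dv\eta,\ \nabla g-\eta),\qquad\cP(g,\eta)=d\eta.$$
\end{prop}
\begin{proof}
Let $C$ be complex. In~\eqref{eq:JD}, only the term in which $\xi$ is replaced can be nonzero, because $\omega$ pairs $\xi$ only with $x$. That term is $\omega(s',D_\xi s)$, so $\cD=-JD_\xi$.

Consider the $1$-form $\beta=\langle Ds,Js\rangle$. It satisfies $\beta(\xi)=\langle\cD s,s\rangle$. Since $D$ commutes with $J$,
$$d\beta(u,v)=\langle R^D_{u,v}s,Js\rangle-2\langle D_us,JD_vs\rangle.$$
The identity for $A$ gives $A^{Js}=JA^s=-A^sJ$ and $A^s\xi=0$. The Ricci equation then yields
$$\sum_a\langle R^D_{v_a,Jv_a}s,Js\rangle=\sum_a\big\langle[A^s,A^{Js}]v_a,Jv_a\big\rangle=-2\sum_a|A^sv_a|^2=-|A^s|^2.$$
Therefore
$$|\dbar s|^2=|Ds|^2-|D_\xi s|^2-|A^s|^2-\sum_ad\beta(v_a,Jv_a).$$
Let $\vartheta=\langle\xi,\cdot\rangle$, so that $d\vartheta=2\omega$ and $\vol_L=\vartheta\wedge\omega^{p-1}/(p-1)!$. By Stokes' theorem,
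$$\int\sum_ad\beta(v_a,Jv_a)=\int\frac{d\beta\wedge\vartheta\wedge\omega^{p-2}}{(p-2)!}=2\int\frac{\beta\wedge\omega^{p-1}}{(p-2)!}=(m-1)\int\beta(\xi).$$
The last two equations give~\eqref{eq:weitz}.

Now let $C$ be special Lagrangian. Then
$$D_is=J\big((g_i-\langle\eta,e_i\rangle)x+ge_i+\nabla_i\eta\big).$$
Applying $J$ to two of the arguments of $\alpha$ changes its sign. So~\eqref{eq:JD} gives
$$\langle\cD s,s'\rangle=-g'(mg+\dv\eta)+\langle\eta',\nabla g-\eta\rangle,$$
as claimed. By the symmetry of the cubic form and the Gauss equation,
$$|A^s|^2=\sum_i|A(\eta,e_i)|^2=(m-1)|\eta|^2-\Ric(\eta,\eta).$$
Bochner's formula then gives
$$\langle\!\langle\cJ s,s\rangle\!\rangle=\int|\nabla g-\eta|^2+mg^2+2g\dv\eta+(\dv\eta)^2+|d\eta|^2-(m-1)|\eta|^2.$$
On the other hand,
$$\|\cD s\|^2=\int(mg+\dv\eta)^2+|\nabla g-\eta|^2,\qquad\langle\!\langle\cD s,s\rangle\!\rangle=-\int mg^2+2g\dv\eta+|\eta|^2.$$
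Comparing these three expressions proves~\eqref{eq:weitz}.
\end{proof}

The complex case of this computation also applies to the trivial line bundle, where there is no curvature term. Say that $\phi\colon L\to\C$ has \emph{weight} $\ell$ if $\phi(e^{i\theta}x)=e^{i\ell\theta}\phi(x)$. For such a function we obtain
\begin{equation}\label{eq:functions}
\|\nabla\phi\|^2=\|\dbar\phi\|^2+\ell(\ell+m-1)\|\phi\|^2.
\end{equation}

We give complex projective space the metric for which the Hopf map is a Riemannian submersion.

\begin{thm}\label{thm:criterion}
\begin{enumerate}
\item[(a)] Let $X$ be a smooth connected projective variety of dimension $p-1\geq1$, and let $L$ be the link of the cone over $X$. Then $L$ is stable for $\omega^p/p!$ if and only if $\lambda_1(X)\geq2p-1$.
\item[(b)] The link $L$ of a special Lagrangian cone in $\C^{m+1}$ is stable for the special Lagrangian calibration if and only if $-\Delta$ has no eigenvalue in $(0,m)\cup(m,2m+2)$.
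\end{enumerate}
\end{thm}
\begin{proof}
Since $L$ is an $\alpha$-link, equation~\eqref{eq:split} shows that stability is equivalent to~\eqref{eq:intro}.

(a) The space $N$ is constant along each orbit $e^{i\theta}x$. So we can decompose sections of $N$ by weight, and $\cD=-JD_\xi$ acts on those of weight $\ell$ as multiplication by the integer $\ell$. Since $\ell(\ell-1)\geq0$, equation~\eqref{eq:weitz} gives $\cJ\geq m\cD$. Next apply~\eqref{eq:functions} to $\phi$ or to $\bar\phi$. It shows that an eigenfunction of nonzero weight has eigenvalue at least $m$. The eigenfunctions of weight zero are those of $X$, because the Hopf fibres are geodesics.

(b) By Hodge theory, $\Gamma(N)$ splits into the following orthogonal subspaces, which are invariant under $\cD$ and $\cP^*\cP$.
\begin{itemize}
\item On the pairs $(g,0)$ with $g$ constant, $\cD=-m$ and $\cP=0$.
\item On the pairs $(0,\eta)$ with $\eta$ coclosed, $\cD=-1$ and $\cP^*\cP$ is the Hodge Laplacian.
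\item Let $-\Delta\phi=\mu(\mu+m-1)\phi$ with $\mu>0$. On the span of $(\phi,0)$ and $(0,\nabla\phi)$, we have $\cP=0$, and $\cD$ has eigenvalues $\mu-1$ and $-\mu-m$.
\end{itemize}
By~\eqref{eq:weitz}, the inequality $\cJ\geq m\cD$ fails exactly when some $\mu$ lies in $(1,2)$. This corresponds to an eigenvalue in $(m,2m+2)$.
\end{proof}

The condition in (b) is part of Joyce's definition~\cite{Jo} of a stable special Lagrangian cone, which arose in a different problem.

\subsection{Stability for the filling volume}

\begin{prop}\label{prop:filling}
Let $L$ be the link of an area-minimizing cone in $\R^n$. Suppose that $\lambda_1(L)\geq m$ and that $\cJ$ has no eigenvalue in $(0,m)$. Then $L$ is filling-stable in $\R^{n'}$ for every $n'\geq n$.
\end{prop}
\begin{proof}
On the additional normal directions in $\R^{n'}$ we have $\cJ=-\Delta$. The hypotheses are therefore unchanged, and we may take $n'=n$. We have $\cF(L)=\cA(L)/k$, and we need an upper bound for the filling volume of nearby submanifolds.

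Write $s=s_-+s_+$, where $s_-$ lies in the finite-dimensional sum of the eigenspaces of $\cJ$ with eigenvalue at most $0$, and $s_+$ is orthogonal to that sum. Let $\delta>0$. Since $m\geq2$, there is a smooth function $\chi$ on $[0,1]$ that vanishes near $0$ and satisfies
$$\chi(1)=1,\qquad m\int_0^1\chi^2r^{m-2}\,dr\geq1,\qquad\int_0^1(\chi')^2r^m\,dr\leq\delta.$$
For $Y=fx+s$, the Lipschitz map
$$(r,x)\mapsto r(1+f)x+S,\qquad S=rs_++\chi(r)s_-,\qquad0\leq r\leq1,$$
parametrizes a current whose boundary is the immersion $x+Y$. Let $\Phi(Y)$ be the volume of this map. Then $\cF(x+Y)\leq\Phi(Y)$, with equality at $Y=0$. Also $\Phi$ is smooth along smooth families of small $Y$, because the Jacobian is $r^m$ times a function that is smooth up to $r=0$.

We apply~\eqref{eq:A} on the cone to the field $rfx+S$. The tangential part of its derivative has trace $kf$, and the square of that part has trace $kf^2+r^{-2}|A^S|^2$. Thus $\Phi'(Y)=\int f$ and
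$$\Phi''(Y,Y)=m\int f^2+\int_0^1\Big(\|\partial_rS\|^2+r^{-2}\langle\!\langle\cJ S,S\rangle\!\rangle\Big)r^m\,dr.$$
In particular $\cA'=m\Phi'$, so $Y=0$ is a critical point of $\cA^k/\Phi^m$. Using~\eqref{eq:Alink}, we get
\begin{align*}
(\cA''-m\Phi'')(Y,Y)={}&\int\big(|\nabla f|^2-mf^2\big)+\frac1k\langle\!\langle(\cJ-m)s_+,s_+\rangle\!\rangle\\
&+\Big(1-m\int_0^1\chi^2r^{m-2}\,dr\Big)\langle\!\langle\cJ s_-,s_-\rangle\!\rangle-m\|s_-\|^2\int_0^1(\chi')^2r^m\,dr.
\end{align*}
If $\int f=0$, then the first three terms are nonnegative, and the sum is at least $-m\delta\|s\|^2$.

Now let $L_t$ be any variation. After rescaling and reparametrizing, it consists of normal graphs over $L$, and its velocity satisfies $\int f=0$. As in Lemma~\ref{lem:Q}, we obtain
$$\log\cI(L_t)\geq\log\cI(L)-\frac{km\,\delta\|s\|^2}{2\cA(L)}\,t^2-o(t^2).$$
Since $\delta$ is arbitrary, $L$ is filling-stable.
\end{proof}

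\subsection{Application of the criteria to examples}

\begin{ex}[A flat torus]\label{ex:torus}
Let
$$L=\big\{\tfrac1{\sqrt3}(e^{i\theta_1},e^{i\theta_2},e^{i\theta_3}):\theta_1+\theta_2+\theta_3=0\big\}\subset\C^3.$$
The cone over $L$ is special Lagrangian~\cite{HL}. The function $e^{i(n_1\theta_1+n_2\theta_2+n_3\theta_3)}$ has eigenvalue $\sum_{i<j}(n_i-n_j)^2$, so the spectrum of $-\Delta$ begins $0,2,6,8$. In the notation of the proof of Theorem~\ref{thm:criterion}(b), we have $\mu=1$ or $\mu\geq2$. So $\cD$ has no eigenvalue in $(-2,-1)\cup(0,1)$.

Here $\cJ=\cD(\cD+1)+\cP^*\cP$. On coclosed $1$-forms this is the Hodge Laplacian of the flat torus, which has the same eigenvalues as $-\Delta$. On the other subspaces $\cP=0$. Hence $\cJ$ has no eigenvalue in $(0,2)$. The same gap appears in the work of Kusner and Wang~\cite{KW} on Willmore stability.

By Proposition~\ref{prop:filling}, the torus is filling-stable in $\R^n$ for every $n\geq6$. By Remark~\ref{rmk:compare}, it is $\alpha$-stable for every constant calibration $\alpha$ that calibrates its cone. These include the special Lagrangian calibration on $\C^3$, its pullback to $\R^n$, and the associative calibration on $\R^7$.
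\end{ex}

\begin{ex}[Quadrics]\label{ex:quadric}
Let $L$ be the link of the cone $z_0^2+\dots+z_p^2=0$ in $\C^{p+1}$, with $p\geq2$. It is the Stiefel manifold of orthonormal $2$-frames in $\R^{p+1}$. The projective quadric $X$ has $\Ric=2(p-1)g$. Lichnerowicz~\cite{Li} proved that a closed K\"ahler manifold with $\Ric\geq\kappa g$ and $\kappa>0$ has $\lambda_1\geq2\kappa$. Thus $\lambda_1(X)\geq4(p-1)\geq2p-1$, and $L$ is stable for $\omega^p/p!$. This gives a counterexample of codimension three in every odd dimension $m\geq3$.

For $p=2$ we have $L=\mathrm{SO}(3)=\R P^3$, with the left-invariant metric $\frac12(\sigma_1^2+\sigma_2^2)+\sigma_3^2$ in the standard coframe. On functions of weight $\ell$, the eigenvalues of $-\Delta$ are
$$\lambda=2j(j+1)-\ell^2,\qquad j\geq|\ell|,\quad j\in\mathbb Z.$$
In particular $\lambda_1(L)=3$. The bundle $N$ is spanned over $\C$ by $\bar z$, which is $D$-parallel along $\cH$. If $\phi$ has weight $\ell$, then $s=\phi\bar z$ has weight $\ell-1$ and $\dbar s=(\dbar\phi)\bar z$. By~\eqref{eq:weitz} and~\eqref{eq:functions}, the eigenvalues of $\cJ$ are
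$$\lambda-\ell(\ell+2)+(\ell-1)(\ell+1)=2j(j+1)-(\ell+1)^2.$$
This equals $-1$ for $j=0$, and $0$, $3$, or $4$ for $j=1$. For $j\geq2$ it is at least $j^2-1\geq3$. So $\R P^3$ is filling-stable in $\R^n$ for every $n\geq6$. Complex surfaces in $\C^3$ are coassociative in $\R^7$ and Cayley in $\R^8$, so $\R P^3$ is stable for these two calibrations as well.
\end{ex}

\begin{ex}[The Simons cone]
The cone over $L=S^3(1/\sqrt2)\times S^3(1/\sqrt2)$ in $\R^8$ is area-minimizing~\cite{BDG}. The spectrum of $-\Delta$ begins $0,6,12$, and $\cJ=-\Delta-6$. Thus $L$ is filling-stable. The conjecture for the filling volume therefore fails even in codimension two.
\end{ex}

\subsection{Infinitely many stable \texorpdfstring{$3$}{3}-manifolds in \texorpdfstring{$\R^6$}{R6}}

Let $X_d\subset\C P^2$ be the Fermat curve $z_1^d+z_2^d+z_3^d=0$, and let $L_d\subset S^5$ be the link of the cone over it. Then $L_d$ is a circle bundle over a surface of genus $\frac12(d-1)(d-2)$. Its area is $d$ times that of the unit $3$-sphere, and so its isoperimetric ratio is $d$ times that of a round sphere in a complex $2$-plane.

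\begin{thm}\label{thm:fermat}
For all sufficiently large $d$, the link $L_d$ is stable for the calibration $\frac12\omega^2$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:criterion}(a), we must show that $\lambda_1(X_d)\geq3$. The letter $K$ will denote constants independent of $d$.

\emph{Reduction to a line.} The group generated by multiplying the coordinates by $d$-th roots of unity acts isometrically on $X_d$. The quotient is the projective line $\Lambda=\{w_1+w_2+w_3=0\}$, where $w_j=z_j^d$. It suffices to consider functions $\phi$ that transform by a character of this group. Such a character is a triple $(a_1,a_2,a_3)\in(\mathbb Z/d)^3$ with sum zero. The quantities $|\phi|^2\,dA$ and $|d\phi|^2\,dA$ descend to $\Lambda$, and we integrate them there.

The metric is $\sum_{i<j}\nu_i\nu_j|d\log(z_i/z_j)|^2$, where $\nu_i=|z_i|^2/|z|^2$. Near the point $w_3=0$, use the coordinate $\zeta=w_3/w_1=e^{-t+i\theta}$. Then
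$$dA=\frac1{d^2}\Big(\nu_1\nu_3+\frac{\nu_2\nu_3+\nu_1\nu_2|\zeta|^2}{|1+\zeta|^2}\Big)dt\,d\theta,\qquad\nu_1:\nu_2:\nu_3=1:|1+\zeta|^{2/d}:e^{-2t/d}.$$
For $d\geq2$ we have $|\zeta|^2\leq e^{-t}e^{-2t/d}$. So we can fix a large $T$, independent of $d$, such that on the end $E_3=\{t\geq T\}$,
\begin{equation}\label{eq:area}
dA\leq\frac{10}{9d^2}\,\rho(\tau)\,dt\,d\theta,\qquad\text{where}\quad\tau=\frac{t-T}d,\quad\rho(\tau)=\frac{2e^{-2\tau}}{(2+e^{-2\tau})^2}.
\end{equation}
Here we used that $\rho$ is decreasing. Define $E_1$ and $E_2$ by cyclic permutation. Let $\Lambda_0$ be the closure of the complement of the three ends. It is a fixed compact connected domain, on which $dA\leq Kd^{-2}dA_0$ for a fixed smooth area form $dA_0$.

\emph{Estimates on the ends.} On $[0,\infty)$ we have $\rho\leq\frac29$ and $\int\rho\,d\tau=\frac16$. Since $\rho\leq\frac12e^{-2\tau}$, we also have $\int\tau\rho\,d\tau\leq\frac18$. For a real function $\psi$ on $[0,\infty)$, the Cauchy--Schwarz inequality gives
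$$\psi(\tau)^2\leq\tfrac{12}7\psi(0)^2+\tfrac{12}5\,\tau\int_0^\infty(\psi')^2.$$
Multiplying by $\frac{10}3\rho$ and integrating, we get
\begin{equation}\label{eq:neutral}
\int_0^\infty(\psi')^2-\tfrac{10}3\rho\psi^2\geq-\tfrac{20}{21}\psi(0)^2.
\end{equation}
Since $1-\frac{10}3\cdot\frac29\geq\frac14$, we also have
\begin{equation}\label{eq:charged}
\int_0^\infty(\psi')^2+\psi^2-\tfrac{10}3\rho\psi^2\geq\int_0^\infty(\psi')^2+\tfrac14\psi^2\geq\tfrac12\psi(0)^2.
\end{equation}
Put $\psi=|\phi|$, so that $|d\psi|\leq|d\phi|$, and let $G(U)=\int_U(|d\phi|^2-3|\phi|^2)\,dA$. Applying~\eqref{eq:area} and~\eqref{eq:neutral} along each ray $\theta=\text{const}$ gives
\begin{equation}\label{eq:end1}
G(E_j)\geq-\frac{20}{21d}\int_{\partial E_j}\psi^2\,d\theta.
\end{equation}
When $\theta$ increases by $2\pi$, the function $\phi$ is multiplied by $e^{2\pi ia_j/d}$. If $a_j\neq0$, it follows that $\int|\partial_\theta\phi|^2\,d\theta\geq d^{-2}\int|\phi|^2\,d\theta$ on each circle. In that case~\eqref{eq:charged} gives
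\begin{equation}\label{eq:end2}
G(E_j)\geq\frac1{2d}\int_{\partial E_j}\psi^2\,d\theta.
\end{equation}

\emph{Nontrivial characters.} At least two of the $a_j$ are nonzero. Let $\psi_0$ be the mean of $\psi$ over $\Lambda_0$ with respect to $dA_0$, and let $h=\int_{\Lambda_0}|d\phi|^2\,dA$. The energy $h$ depends only on the conformal structure. So the Poincar\'e and trace inequalities on $\Lambda_0$ give
$$\int_{\Lambda_0}(\psi-\psi_0)^2\,dA_0+\int_{\partial\Lambda_0}(\psi-\psi_0)^2\,d\theta\leq Kh.$$
We use~\eqref{eq:end2} on two of the ends and~\eqref{eq:end1} on the third. Since $\frac12+\frac12-\frac{20}{21}=\frac1{21}$, we obtain
$$G(\Lambda)\geq h-\frac K{d^2}(\psi_0^2+h)+\frac1d\Big(\frac{2\pi}{21}\psi_0^2-K\psi_0\sqrt h-Kh\Big).$$
The right side is nonnegative for large $d$.

\emph{The trivial character.} Now $\phi$ is a function on $\Lambda$. Subtract from it its mean $\phi_0$ over $\Lambda_0$, and apply~\eqref{eq:end1} to $\phi-\phi_0$ on all three ends. With the Poincar\'e and trace inequalities, this gives
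$$\int_\Lambda\big(|d\phi|^2-3|\phi-\phi_0|^2\big)\,dA\geq\Big(1-\frac Kd\Big)h\geq0$$
for large $d$. If $\phi$ has mean zero on $X_d$, then $\int|\phi-\phi_0|^2\,dA\geq\int|\phi|^2\,dA$. Hence $\lambda_1(X_d)\geq3$.
\end{proof}

\subsection{Two remaining problems}

Theorem~\ref{thm:localmin} uses the formula~\eqref{eq:V} for the second variation of the $\alpha$-volume. To repeat its proof for the filling volume, one would need a \emph{lower} bound on $\cF$ near $L$, whereas competitors only give upper bounds. We therefore cannot answer the following.

\begin{quest}
Is every smooth local minimizer of $\cI=\cA^k/\cF^m$ a round sphere?
\end{quest}

Theorem~\ref{thm:links} and Theorem~\ref{thm:criterion} turn the classification of stable submanifolds into a spectral problem. Theorem~\ref{thm:fermat} shows that the list is infinite for the K\"ahler calibration on $\C^3$. For the special Lagrangian calibration, Haskins~\cite{Ha} studies the corresponding spectral condition when the link is a torus.

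\begin{quest}
Are there infinitely many diffeomorphism types of stable surfaces for the special Lagrangian calibration on $\C^3$, or for the associative calibration on $\R^7$?
\end{quest}

\end{document}
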